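\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,palatino,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\newtheorem*{condU}{Condition U}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\uni}{\mathrm{u}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\ovl}{\overline}
\numberwithin{equation}{section}

\title{A short proof of the unitarity of the tensor categories associated to unitary vertex operator algebras}
\author{Claude}
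\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
Let $V$ be a unitary strongly rational vertex operator algebra (VOA). B.~Gui defined a sesquilinear form $\Lambda$ on tensor products of unitary $V$-modules. Assuming energy bounds and strong locality, he proved that $\Lambda$ is an inner product and that the resulting ribbon fusion category is unitary. We give a short proof of this theorem which needs neither assumption. It rests on a formula expressing $\Lambda(\xi|\xi)$ as a limit of squared norms. The formula comes from rigidity and the leading term of one operator product expansion. No smeared operators or von Neumann algebras are used.
\end{abstract}

\tableofcontents

\section*{Introduction}

This article gives a new proof of the main theorem of \cite{Gui19b}. Throughout, $V$ is a unitary VOA which is strongly rational, so that its modules form a modular tensor category $\Rep(V)$ \cite{Hua08}. Let $\F$ be a non-empty set of irreducible unitary $V$-modules, and let $\ovl\F$ consist of their contragredients. Write $\F^\boxtimes$ for the class of unitary modules isomorphic to finite direct sums of submodules of tensor products of members of $\F\cup\ovl\F$, and $\Rep^\uni_{\F^\boxtimes}(V)$ for the category they form. We make one assumption.

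\begin{condU}
All tensor products of members of $\F\cup\ovl\F$ are unitarizable.
\end{condU}

Theorems 6.7 and 7.8 of \cite{Gui19b} assert that \emph{the form $\Lambda$ recalled below is an inner product on $W_i\boxtimes W_j$ for all $W_i,W_j$ in $\F^\boxtimes$, and that these inner products make $\Rep^\uni_{\F^\boxtimes}(V)$ a unitary ribbon fusion category}. There $V$ is assumed to be energy-bounded and strongly local, and $\F$ to satisfy one of two conditions, called A and B. Each of these consists of condition U together with certain energy bounds. We prove both assertions under condition U alone (theorems \ref{positive} and \ref{unitary}).

\subsubsection*{The form $\Lambda$}

Let $W_i,W_j$ be in $\F^\boxtimes$, and let $W_k$ run through unitary representatives of the irreducible summands of $W_{ij}=W_i\boxtimes W_j$. Intertwining operators $\Y_\alpha$ of type $\binom{k}{i~j}$ correspond to homomorphisms $\alpha:W_{ij}\to W_k$. Fix a basis $\Theta^k_{ij}$ of these. Each $\Y_\alpha$ has an adjoint $\Y_{\alpha^*}$ of type $\binom{j}{\ovl i~k}$, and $W_i$ has an annihilation operator $\Y^0_{\ovl ii}$ (see section \ref{adjoints}). Numbers $\Lambda^{\alpha\beta}$ are determined by the \textbf{transport formula}
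\begin{align}
Y_j\big(\Y^0_{\ovl ii}(\ovl a,z_1-z_2)b,z_2\big)=\sum_k\sum_{\alpha,\beta\in\Theta^k_{ij}}\Lambda^{\alpha\beta}\,\Y_{\beta^*}(\ovl a,z_1)\Y_\alpha(b,z_2),\label{transport}
\end{align}
where $a,b\in W_i$ and $0<z_1-z_2<z_2<z_1$. Gui's form on $W_{ij}$ is
\begin{align}
\Lambda(\xi|\eta)=\sum_k\sum_{\alpha,\beta\in\Theta^k_{ij}}\Lambda^{\alpha\beta}\langle\alpha\xi|\beta\eta\rangle.\label{form}
\end{align}

\subsubsection*{Why $\Lambda$ is positive}

Suppose that $W_i$ is irreducible, and let $w$ be a unit vector of its lowest weight $\Delta$. Contracting $W_{\ovl i}$ with $W_i$ gives a homomorphism $\varepsilon:W_{\ovl i}\boxtimes W_{ij}\to W_j$. We will show that
\begin{align}
\Lambda(\xi|\xi)=d_i\lim_{r\uparrow1}\,(1-r^2)^{2\Delta}\,\big\lVert\Y_\varepsilon(\ovl w,r)\xi\big\rVert^2\qquad(\xi\in W_{ij}),\label{intro}
\end{align}
where the norm is that of $W_j$, and $d_i$ is a constant depending only on $W_i$.

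The squared norm is a four-point function with $\ovl w$ inserted at $r$ and $w$ inserted at $r^{-1}$. These points collide as $r\to1$. The vacuum summand of $W_i\boxtimes W_{\ovl i}$ then dominates, because the other summands have positive weights. Rigidity shows that its contribution is a multiple of $\Lambda(\xi|\xi)$. The constant does not depend on $W_j$, so its sign can be read off from the trivial case $W_j=V$.

\subsubsection*{Earlier work}

The proof in \cite{Gui19a,Gui19b} follows Wassermann \cite{Was98}. It constructs a conformal net, integrates the modules, develops a calculus of generalized smeared intertwining operators, and compares $\Lambda$ with the Connes fusion inner product on a dense subspace. Tener \cite{Ten24} obtained positivity for more examples, again from representations of conformal nets. The recent preprint \cite{OAI26} obtains positivity for every unitary strongly rational VOA. Its route passes through energy bounds, strong locality, estimates for annuli, and the integration of modules. That preprint also shows that all modules are unitarizable and identifies $\Rep(V)$ with the representation category of the net. We do not reprove these two results.

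The closest argument we know is in \cite{Gui23}. There Gui proves that positivity of $\Lambda$ is equivalent to positivity of certain sewn conformal blocks. He then degenerates the sphere to find the sign of $\Lambda$ when $W_i\boxtimes W_j$ is irreducible. The idea of finding a sign by degeneration is therefore his. In his four-point function $W_{ij}$ is the intermediate module, so its summands are seen only through their total. In \eqref{intro} the intermediate module is $W_j$ and the vector $\xi\in W_{ij}$ is external, so every vector is tested separately. A result of similar flavor, that a unitary module forces a vertex algebra to be unitary, appears in \cite{KMP26}.

Several ingredients are borrowed. The dominance of the vacuum at short distances is standard in unitary conformal field theory. So is the relation between vacuum fusing coefficients and quantum dimensions \cite{MS89,Hua08}. Rigidity was already used for the non-degeneracy of $\Lambda$ in \cite{HK07,Gui19b}. Lemma \ref{char} is close to Tener's notion of a transport module \cite{Ten24}. Chapter \ref{chU} condenses chapter 7 of \cite{Gui19b}, from which it takes the ideas of reflecting a braid relation and of writing the associator in terms of braidings.

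\subsubsection*{Outline}

Chapter \ref{chB} states what we use from the tensor product theory of Huang and Lepowsky. This is background needed to speak of the ribbon category $\Rep(V)$, and it does not involve unitarity. The same chapter reviews adjoint intertwining operators. Chapter \ref{chP} proves that $\Lambda$ is an inner product, and chapter \ref{chU} that the category is unitary. Chapter \ref{chE} records consequences. No result of \cite{Gui19b} is used.

\subsubsection*{Conventions and notations}

\textbf{Strongly rational} means of CFT type, self-dual, $C_2$-cofinite, and such that all $\mathbb N$-gradable weak modules are completely reducible. Then $W_0=V$ is irreducible. Its vacuum vector $\Omega$ has norm $1$. Modules are finite direct sums of irreducible ones, $W_{\ovl i}$ is the contragredient of $W_i$, and $P_s$ is the projection onto weight $s$.

Sesquilinear forms are antilinear in the second variable, and $\im=\sqrt{-1}$. Powers of a number with positive real part use the principal branch. For such a number $z$, the vector $\Y(a,z)b$ lies in the product of the weight spaces of the target module. Pairings, products and iterates involving such vectors are defined by inserting $P_s$ and summing over $s$.

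We omit associators and unitors from compositions of morphisms. Adjoints are taken only of morphisms whose source and target have a specified bracketing.

\section{Intertwining operators and their adjoints}\label{chB}

\subsection{The ribbon category $\Rep(V)$}

The following theorem is due to Huang and Lepowsky \cite{HL95} and Huang \cite{Hua95,Hua05,Hua08}. An exposition is in \cite[chapter 2]{Gui19a}.

\begin{thm}\label{HL}
$\Rep(V)$ is a modular tensor category with unit $V$ and twist $\vartheta=e^{2\pi\im L_0}$. It has the following properties, where $a\in W_i$ and $b\in W_j$.

(a) \emph{Tensor product.} There is an intertwining operator $\Y_{i\boxtimes j}$ such that $\alpha\mapsto\Y_\alpha=\alpha\Y_{i\boxtimes j}$ is a bijection from $\Hom_V(W_{ij},W_k)$ onto the intertwining operators of type $\binom{k}{i~j}$. For each $x>0$ the vectors $P_s\Y_{i\boxtimes j}(a,x)b$ span $W_{ij}$. Tensor products of morphisms, the unitors $\lambda_i,\rho_i$, and the braidings $\sigma^+_{i,j}=\sigma_{i,j}$ and $\sigma^-_{i,j}=\sigma_{j,i}^{-1}$ satisfy
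\begin{gather*}
\Y_{\alpha(F\otimes G)}(a,x)b=\Y_\alpha(Fa,x)Gb,\qquad \Y_{\lambda_i}=Y_i,\\
\Y_{\rho_i}(a,x)v=e^{xL_{-1}}Y_i(v,-x)a,\qquad
\Y_{\sigma^\pm_{i,j}}(a,x)b=e^{xL_{-1}}\Y_{j\boxtimes i}(b,e^{\pm\im\pi}x)a.
\end{gather*}

(b) \emph{Fusion.} The matrix coefficients of
\begin{align*}
\Y_\alpha(a,z_1)\Y_\beta(b,z_2)\qquad\text{and}\qquad\Y_\gamma\big(\Y_\delta(a,z_1-z_2)b,z_2\big)
\end{align*}
converge absolutely for $|z_1|>|z_2|>0$ and for $|z_2|>|z_1-z_2|>0$ respectively. They extend to multivalued holomorphic functions of distinct non-zero $z_1,z_2$. They agree for all vectors on $0<z_1-z_2<z_2<z_1$ if and only if $\alpha(\id\otimes\beta)=\gamma(\delta\otimes\id)$.

(c) \emph{Braiding.} One has $\alpha(\id\otimes\beta)=\beta'(\id\otimes\alpha')(\sigma^\pm_{i,j}\otimes\id)$ if and only if the matrix coefficients of $\Y_\alpha(a,z_1)\Y_\beta(b,z_2)$ on $z_1>z_2>0$ continue analytically to those of $\Y_{\beta'}(b,z_2)\Y_{\alpha'}(a,z_1)$ on $z_2>z_1>0$, for all $a,b$, through the region
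\begin{align*}
D_\pm=\{(z_1,z_2):\mathrm{Re}\,z_1>0,~\mathrm{Re}\,z_2>0,~\pm(\arg z_2-\arg z_1)>0\}.
\end{align*}

(d) \emph{Rigidity.} $W_{\ovl i}$ is a dual object of $W_i$. In particular, if $W_i$ is irreducible, then $V$ occurs exactly once in $W_i\boxtimes W_{\ovl i}$.
\end{thm}

The modules here may be reducible, so (b) covers finite sums of products. To check the sign in (c), put $\gamma=\beta'(\id\otimes\alpha')$. By (a) and (b), near $z_1=z_2$ both products have the form $\Y_\gamma(\Y_{j\boxtimes i}(b,y)a,z_1)$, with $y=e^{\pm\im\pi}(z_1-z_2)$ for the first and $y=z_2-z_1$ for the second.

We also use that for homogeneous vectors, with $\varphi$ in the contragredient of the target,
\begin{align}
\langle\varphi,\Y(a,x)b\rangle=\langle\varphi,\Y(a,1)b\rangle\,x^{\mathrm{wt}\,\varphi-\mathrm{wt}\,a-\mathrm{wt}\,b}.\label{scaling}
\end{align}

\subsection{Adjoint intertwining operators}\label{adjoints}

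We refer to \cite{DL14,CKLW18} and \cite[chapter 1]{Gui19a} for the basic theory of unitary VOAs and modules. A unitary module is an orthogonal sum of irreducible ones, and $L_{-n}$ is the adjoint of $L_n$ on it. A homomorphism $F$ of unitary modules has an adjoint homomorphism $F^\dagger$, and in this way unitary modules form a $C^*$-category. The contragredient of a unitary module $W_i$ is unitary, and $a\mapsto\ovl a=\langle\cdot|a\rangle$ is an antiunitary map $W_i\to W_{\ovl i}$ commuting with all $L_n$. We identify $\ovl{\ovl a}$ with $a$, and define the homomorphism $\ovl F$ by $\ovl F\ovl a=\ovl{Fa}$.

Let $U(x)=e^{xL_1}(e^{-\im\pi}x^{-2})^{L_0}$. For unitary $W_i,W_j,W_k$ and $\alpha:W_i\boxtimes W_j\to W_k$, the \textbf{adjoint intertwining operator} is defined by
\begin{align}
\langle\Y_{\alpha^*}(\ovl a,x)\xi|b\rangle=\langle\xi|\Y_\alpha(U(x)a,x^{-1})b\rangle\qquad(a\in W_i,~b\in W_j,~\xi\in W_k,~x>0).\label{star}
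\end{align}
It is an intertwining operator, being the complex conjugate of the contragredient intertwining operator of \cite[section 5.5]{FHL93}. Thus $\alpha^*$ is a homomorphism $W_{\ovl i}\boxtimes W_k\to W_j$. It should not be confused with $\alpha^\dagger$, which needs an inner product on $W_{ij}$. For homomorphisms $F,G,H$ of unitary modules,
\begin{align}
\alpha^{**}=\alpha,\qquad\big(H\alpha(F\otimes G)\big)^*=G^\dagger\alpha^*(\ovl F\otimes H^\dagger).\label{natural}
\end{align}
The second identity is immediate from \eqref{star}. The first amounts to $U(x^{-1})e^{xL_1}(e^{\im\pi}x^{-2})^{L_0}=1$, which follows from $[L_0,L_1]=-L_1$.

Set $\ev_i=\rho_i^*:W_{\ovl i}\boxtimes W_i\to V$. The \textbf{annihilation operator} is $\Y^0_{\ovl ii}=\Y_{\ev_i}$. If $W_i$ is irreducible and $w$ is a unit vector of its lowest weight $\Delta$, then $U(x)w=e^{-\im\pi\Delta}x^{-2\Delta}w$. So \eqref{star} gives
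\begin{align}
\langle\Y_{\ev_i}(\ovl w,x)w|\Omega\rangle=\langle w|e^{x^{-1}L_{-1}}U(x)w\rangle=e^{\im\pi\Delta}x^{-2\Delta}.\label{twopoint}
\end{align}
For $F:W_i\to W_{i'}$, applying \eqref{natural} to $\rho_{i'}(F\otimes\id)=F\rho_i$ gives
\begin{align}
\ev_{i'}(\ovl F\otimes\id)=\ev_i(\id\otimes F^\dagger).\label{evnatural}
\end{align}
Taking $F$ to be the inclusion of a summand, we see that $\ev$ of an orthogonal direct sum is the direct sum of the $\ev$'s.

For irreducible $W_i$, the morphism $\ev_i$ is a non-zero element of a one-dimensional space, so it is the evaluation of a duality by theorem \ref{HL}-(d). Taking direct sums, we obtain for every unitary $W_i$ a morphism $\coev_i:V\to W_i\boxtimes W_{\ovl i}$ with
\begin{align}
(\id_i\otimes\ev_i)(\coev_i\otimes\id_i)=\id_i,\qquad(\ev_i\otimes\id_{\ovl i})(\id_{\ovl i}\otimes\coev_i)=\id_{\ovl i}.\label{zigzag}
\end{align}
Define the scalar $d_i=\ev_{\ovl i}\circ\coev_i$. If $W_i$ is irreducible, then $V$ has multiplicity one in the semisimple module $W_i\boxtimes W_{\ovl i}$. Hence $d_i\neq0$, and $d_i^{-1}\coev_i\circ\ev_{\ovl i}$ is the projection onto this copy of $V$.

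\section{The inner product $\Lambda$ on $W_i\boxtimes W_j$}\label{chP}

From now on $\F$ satisfies condition U. The class $\F^\boxtimes$ contains $V$ and is closed under contragredients, and tensor products of its members are unitarizable. In this chapter $W_i,W_j$ are in $\F^\boxtimes$, and
\begin{align*}
\varepsilon=\ev_i\otimes\id_j:W_{\ovl i}\boxtimes W_{ij}\to W_j.
\end{align*}

\subsection{A short-distance limit}

\begin{lm}\label{weights}
An irreducible unitary module which is not isomorphic to $V$ has positive lowest weight.
\end{lm}

\begin{proof}
A non-zero vector $u$ of lowest weight $h$ satisfies $\lVert L_{-1}u\rVert^2=2h\lVert u\rVert^2$, so $h\geq0$. If $h=0$, then $L_{-1}u=0$. Any vector killed by $L_{-1}$ is the image of $\Omega$ under a module homomorphism \cite{Li94}, so the module is then isomorphic to $V$.
\end{proof}

\begin{pp}\label{limit}
Let $W_i$ be irreducible, and let $w$ be a unit vector of its lowest weight $\Delta$. Then for all $\xi\in W_{ij}$ and $\varphi\in W_{\ovl{ij}}$,
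\begin{align}
\lim_{r\uparrow1}\,(r^{-1}-r)^{2\Delta}\big\langle\varphi,\Y_{i\boxtimes j}(w,r^{-1})\Y_\varepsilon(\ovl w,r)\xi\big\rangle=e^{\im\pi\Delta}d_i^{-1}\langle\varphi,\xi\rangle.\label{eqlimit}
\end{align}
\end{pp}

\begin{proof}
We may take $\xi$ and $\varphi$ homogeneous. Regard $\gamma=\id_i\otimes\ev_i\otimes\id_j$ as a morphism $(W_i\boxtimes W_{\ovl i})\boxtimes W_{ij}\to W_{ij}$. Let $t=r^{-1}-r$, with $r$ so close to $1$ that $0<t<r$. By theorem \ref{HL}-(b),
\begin{align*}
\Y_{i\boxtimes j}(w,r^{-1})\Y_\varepsilon(\ovl w,r)=\Y_\gamma\big(\Y_{i\boxtimes\ovl i}(w,t)\ovl w,r\big).
\end{align*}
Put $v_s=P_s\Y_{i\boxtimes\ovl i}(w,1)\ovl w$. By \eqref{scaling}, the expression under the limit in \eqref{eqlimit} equals the absolutely convergent series
\begin{align*}
r^{\mathrm{wt}\,\varphi-\mathrm{wt}\,\xi}\sum_s\langle\varphi,\Y_\gamma(v_s,1)\xi\rangle\,(t/r)^s.
\end{align*}
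Here $s$ runs through the weights of the unitarizable module $W_i\boxtimes W_{\ovl i}$, which are non-negative by lemma \ref{weights}. As $r\uparrow1$, the ratio $t/r$ decreases to $0$. By dominated convergence the limit is $\langle\varphi,\Y_\gamma(v_0,1)\xi\rangle$.

By lemma \ref{weights} again, $v_0$ lies in the copy of $V$. Equation \eqref{twopoint} for $W_{\ovl i}$ gives $\ev_{\ovl i}(v_0)=e^{\im\pi\Delta}\Omega$, so
\begin{align*}
v_0=d_i^{-1}\coev_i\big(\ev_{\ovl i}(v_0)\big)=e^{\im\pi\Delta}d_i^{-1}\coev_i(\Omega).
\end{align*}
By \eqref{zigzag}, $\gamma(\coev_i\otimes\id_{ij})$ is the left unitor of $W_{ij}$. Therefore $\Y_\gamma(\coev_i(\Omega),1)=Y_{ij}(\Omega,1)=\id$, which proves \eqref{eqlimit}.
\end{proof}

\subsection{Positivity of $\Lambda$}

We first rewrite the definition of $\Lambda$ without bases.

\begin{lm}\label{char}
$\Lambda$ is the only sesquilinear form on $W_{ij}$ for which distinct weight spaces are orthogonal and
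\begin{align}
\langle\Y_\varepsilon(\ovl a,x)\xi|b\rangle=\Lambda\big(\xi\big|\Y_{i\boxtimes j}(U(x)a,x^{-1})b\big)\qquad(a\in W_i,~b\in W_j,~\xi\in W_{ij},~x>0).\label{eqchar}
\end{align}
\end{lm}

\begin{proof}
By theorem \ref{HL}-(b), the transport formula \eqref{transport} says that $\varepsilon=\sum\Lambda^{\alpha\beta}\beta^*(\id_{\ovl i}\otimes\alpha)$. (The morphisms $\beta^*(\id_{\ovl i}\otimes\alpha)$ form a basis of $\Hom_V(W_{\ovl i}\boxtimes W_{ij},W_j)$, so the coefficients exist and are unique.) Thus $\Y_\varepsilon(\ovl a,x)\xi=\sum\Lambda^{\alpha\beta}\Y_{\beta^*}(\ovl a,x)\alpha\xi$, and \eqref{eqchar} follows from \eqref{star} and \eqref{form}. Uniqueness follows from the invertibility of $U(x)$ and the spanning property in theorem \ref{HL}-(a).
\end{proof}

If $W_j=V$, then $\varepsilon=\rho_i^*(\id\otimes\rho_i)$. The form $\langle\rho_i\cdot|\rho_i\cdot\rangle$ therefore satisfies \eqref{eqchar}, and so
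\begin{align}
\Lambda(\xi|\eta)=\langle\rho_i\xi|\rho_i\eta\rangle\qquad(\xi,\eta\in W_i\boxtimes V).\label{unit}
\end{align}

\begin{thm}\label{positive}
Let $V$ be unitary and strongly rational, and let $\F$ satisfy condition U. Then $\Lambda$ is an inner product on $W_i\boxtimes W_j$ for all $W_i,W_j$ in $\F^\boxtimes$. Equivalently, all the matrices $(\Lambda^{\alpha\beta})_{\alpha,\beta\in\Theta^k_{ij}}$ are positive definite.
\end{thm}

\begin{proof}
If $W_i$ is an orthogonal sum of submodules, then the orthogonal sum of the corresponding forms satisfies \eqref{eqchar}, and hence equals $\Lambda$. So we may assume that $W_i$ is irreducible. Take $w,\Delta$ as in proposition \ref{limit}.

Step 1. We express $\Lambda$ as a limit. Let $\xi,\eta\in W_{ij}$ and $0<r<1$. In \eqref{eqchar} put $a=w$, $x=r$ and $b=P_s\Y_\varepsilon(\ovl w,r)\eta$, and sum over $s$. The sum converges absolutely by theorem \ref{HL}-(b), and we get
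\begin{align*}
\big\langle\Y_\varepsilon(\ovl w,r)\xi\big|\Y_\varepsilon(\ovl w,r)\eta\big\rangle=e^{\im\pi\Delta}r^{-2\Delta}\,\Lambda\big(\xi\big|\Y_{i\boxtimes j}(w,r^{-1})\Y_\varepsilon(\ovl w,r)\eta\big).
\end{align*}
Multiply by $(1-r^2)^{2\Delta}$, and apply proposition \ref{limit} to the vector $\eta$ and the linear functional $\varphi=\ovl{\Lambda(\xi|\cdot)}$. The constant in \eqref{eqlimit} gets conjugated, so the phases cancel:
\begin{align}
\Lambda(\xi|\eta)=\ovl{d_i}\,\lim_{r\uparrow1}\,(1-r^2)^{2\Delta}\big\langle\Y_\varepsilon(\ovl w,r)\xi\big|\Y_\varepsilon(\ovl w,r)\eta\big\rangle.\label{main}
\end{align}

Step 2. The limit in \eqref{main} is a positive semidefinite Hermitian form, and $d_i$ does not depend on $W_j$. For $W_j=V$ the left hand side is positive definite by \eqref{unit}. Hence $d_i>0$, and $\Lambda$ is positive semidefinite for every $W_j$.

Step 3. Suppose that $\Lambda(\xi|\xi)=0$. Then $\Lambda(\xi|\cdot)=0$ by the Cauchy--Schwarz inequality, so $\Y_\varepsilon(\ovl w,r)\xi=0$ for all $r$ by \eqref{eqchar}. Proposition \ref{limit} now gives $\xi=0$.
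\end{proof}

\section{Unitarity of the tensor structure}\label{chU}

All modules in this chapter are in $\F^\boxtimes$. We give each tensor product the inner product $\Lambda$. By \eqref{form} it is then a unitary module, so it is again in $\F^\boxtimes$. That the ribbon category $\Rep^\uni_{\F^\boxtimes}(V)$ is \textbf{unitary} (see \cite{Tur94,Gui19a}) means the following. Adjoints commute with tensor products; the associators, unitors, braidings and twists are unitary; and
\begin{align}
\coev_i^\dagger=\ev_i\,\sigma_{i,\ovl i}\,(\vartheta_i\otimes\id_{\ovl i}),\qquad
\ev_i^\dagger=(\id_{\ovl i}\otimes\vartheta_i^{-1})\,\sigma_{\ovl i,i}^{-1}\,\coev_i.\label{ribbon}
\end{align}

Equation \eqref{eqchar} now reads $(\id_{ij})^*=\ev_i\otimes\id_j$. By \eqref{natural}, every $\alpha:W_{ij}\to W_k$ therefore satisfies
\begin{align}
\alpha^*=(\ev_i\otimes\id_j)(\id_{\ovl i}\otimes\alpha^\dagger).\label{bend}
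\end{align}
By \eqref{zigzag}, a morphism $T$ with target $W_{ij}$ is determined by $(\ev_i\otimes\id_j)(\id_{\ovl i}\otimes T)$. We refer to this as \textbf{cancelling} $\ev_i$. To find $\alpha^\dagger$, it is thus enough to compute $\alpha^*$ and cancel $\ev_i$.

\subsection{Unitarity of braidings and associators}

\begin{pp}\label{functor}
$(F\otimes G)^\dagger=F^\dagger\otimes G^\dagger$ for all $F:W_i\to W_{i'}$ and $G:W_j\to W_{j'}$.
\end{pp}

\begin{proof}
Apply \eqref{natural} to $\id_{i'j'}\circ(F\otimes G)$, and then use \eqref{evnatural}:
\begin{align*}
(F\otimes G)^*=G^\dagger(\ev_{i'}\otimes\id_{j'})(\ovl F\otimes\id_{i'j'})=(\ev_i\otimes\id_j)(\id_{\ovl i}\otimes F^\dagger\otimes G^\dagger).
\end{align*}
Compare with \eqref{bend} and cancel $\ev_i$.
\end{proof}

\begin{lm}\label{reflect}
If $\alpha(\id_i\otimes\beta)=\beta'(\id_j\otimes\alpha')(\sigma_{i,j}\otimes\id)$, then
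\begin{align*}
\beta^*(\id_{\ovl j}\otimes\alpha^*)=\alpha'^*(\id_{\ovl i}\otimes\beta'^*)(\sigma_{\ovl i,\ovl j}^{-1}\otimes\id).
\end{align*}
\end{lm}

\begin{proof}
Fix $a\in W_i$, $b\in W_j$, a vector $u$ in the source of $\Y_\beta$, and a vector $\xi$ in the target of $\Y_\alpha$. The vector $U(z^{-1})a$ is a finite sum of fixed vectors multiplied by powers of $z$, and likewise for $b$. So by theorem \ref{HL}-(c), the function
\begin{align*}
f(z_1,z_2)=\big\langle\Y_\alpha(U(z_1^{-1})a,z_1)\Y_\beta(U(z_2^{-1})b,z_2)u\big|\xi\big\rangle\qquad(z_1>z_2>0)
\end{align*}
continues through $D_+$ to the corresponding matrix coefficient of $\Y_{\beta'}\Y_{\alpha'}$ on $z_2>z_1>0$. The reflection $z\mapsto1/\ovl z$ preserves arguments. Hence $g(z_1,z_2)=\ovl{f(1/\ovl{z_2},1/\ovl{z_1})}$ is a holomorphic function which passes from $z_1>z_2>0$ to $z_2>z_1>0$ through $D_-$. Applying \eqref{star} twice to each term of the defining series gives
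\begin{align*}
g(z_1,z_2)=\begin{cases}
\langle\Y_{\beta^*}(\ovl b,z_1)\Y_{\alpha^*}(\ovl a,z_2)\xi|u\rangle&(z_1>z_2>0),\\
\langle\Y_{\alpha'^*}(\ovl a,z_2)\Y_{\beta'^*}(\ovl b,z_1)\xi|u\rangle&(z_2>z_1>0).
\end{cases}
\end{align*}
The claim follows from theorem \ref{HL}-(c), since $\sigma^-_{\ovl j,\ovl i}=\sigma_{\ovl i,\ovl j}^{-1}$.
\end{proof}

\begin{pp}\label{structure}
The unitors, braidings and associators are unitary.
\end{pp}

\begin{proof}
Step 1. We show that the isomorphism
\begin{align*}
S=S_{i,j,k}:W_i\boxtimes(W_j\boxtimes W_k)\to W_j\boxtimes(W_i\boxtimes W_k)
\end{align*}
given by $\sigma_{i,j}\otimes\id_k$ is unitary. Let $e_{i,j}=\ev_j(\id_{\ovl j}\otimes\ev_i\otimes\id_j)$. Then
\begin{align}
e_{j,i}(\id_{\ovl i}\otimes\id_{\ovl j}\otimes\sigma_{i,j})=e_{i,j}(\sigma_{\ovl i,\ovl j}\otimes\id_i\otimes\id_j),\label{slide}
\end{align}
because by naturality of the braiding and the hexagon axioms both sides equal $(\ev_i\otimes\ev_j)(\id_{\ovl i}\otimes\sigma_{i,\ovl j}^{-1}\otimes\id_j)$.

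Apply lemma \ref{reflect} with $\alpha=S$, and with $\beta,\alpha',\beta'$ the identity maps of $W_{jk}$, $W_{ik}$ and $W_j\boxtimes W_{ik}$. Writing all four adjoints by means of \eqref{bend}, and then using \eqref{slide}, we obtain
\begin{align*}
(e_{i,j}\otimes\id_k)(\id_{\ovl j}\otimes\id_{\ovl i}\otimes S^\dagger)
&=(e_{j,i}\otimes\id_k)(\sigma_{\ovl i,\ovl j}^{-1}\otimes\id)\\
&=(e_{i,j}\otimes\id_k)(\id_{\ovl j}\otimes\id_{\ovl i}\otimes S^{-1}).
\end{align*}
Cancelling $\ev_j$ and then $\ev_i$ gives $S^\dagger=S^{-1}$.

Step 2. Each $\rho_i$ is unitary by \eqref{unit}, and tensor products of unitaries are unitary by proposition \ref{functor}. Hence
\begin{align*}
\sigma_{i,j}=(\id_j\otimes\rho_i)\,S_{i,j,0}\,(\id_i\otimes\rho_j)^{-1}\qquad\text{and}\qquad\lambda_i=\rho_i\,\sigma_{0,i}
\end{align*}
are unitary. Finally, let $A:W_{ij}\boxtimes W_k\to W_i\boxtimes W_{jk}$ be the associator. The hexagon axiom says that $\sigma_{ij,k}=S_{i,k,j}\,(\id_i\otimes\sigma_{j,k})\,A$. So $A$ is unitary.
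\end{proof}

\subsection{Unitarity of the ribbon structure}

\begin{thm}\label{unitary}
Let $V$ be unitary and strongly rational, and let $\F$ satisfy condition U. With the inner products $\Lambda$ on tensor products, $\Rep^\uni_{\F^\boxtimes}(V)$ is a unitary ribbon fusion category.
\end{thm}

\begin{proof}
The twist $e^{2\pi\im L_0}$ is unitary. By propositions \ref{functor} and \ref{structure}, only \eqref{ribbon} remains.

We have $\ev_{\ovl i}^*=\rho_{\ovl i}^{**}=\rho_{\ovl i}$. So \eqref{bend} for $\alpha=\ev_{\ovl i}$ reads $(\ev_i\otimes\id_{\ovl i})(\id_{\ovl i}\otimes\ev_{\ovl i}^\dagger)=\id_{\ovl i}$. Comparing with \eqref{zigzag} and cancelling $\ev_i$, we find
\begin{align}
\coev_i=\ev_{\ovl i}^\dagger.\label{coev}
\end{align}

Next we claim that
\begin{align}
\ev_{\ovl i}=\ev_i\,\sigma_{i,\ovl i}\,(\vartheta_i\otimes\id_{\ovl i})=\ev_i\,\sigma_{i,\ovl i}\,(\id_i\otimes\vartheta_{\ovl i}).\label{twist}
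\end{align}
By additivity we may assume that $W_i$ is irreducible, with $w,\Delta$ as before. Both twists are then the scalar $e^{2\pi\im\Delta}$. The three morphisms lie in a one-dimensional space, so it suffices to compare one non-zero matrix coefficient. By theorem \ref{HL}-(a) and \eqref{twopoint},
\begin{align*}
e^{2\pi\im\Delta}\langle\Y_{\ev_i\sigma_{i,\ovl i}}(w,x)\ovl w|\Omega\rangle=e^{2\pi\im\Delta}e^{\im\pi\Delta}(e^{\im\pi}x)^{-2\Delta}=e^{\im\pi\Delta}x^{-2\Delta}=\langle\Y_{\ev_{\ovl i}}(w,x)\ovl w|\Omega\rangle.
\end{align*}
This proves \eqref{twist}, which together with \eqref{coev} gives the first equation of \eqref{ribbon}. For the second, exchange $i$ and $\ovl i$ in \eqref{twist} to get $\ev_i=\ev_{\ovl i}\,\sigma_{\ovl i,i}\,(\id_{\ovl i}\otimes\vartheta_i)$, and take adjoints.
\end{proof}

\section{Epilogue}\label{chE}

Taking $\F$ to be a complete list of irreducible modules gives the following.

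\begin{co}
Let $V$ be unitary and strongly rational. If its irreducible modules are unitarizable, then $\Lambda$ is always positive definite, and the unitary $V$-modules form a unitary modular tensor category.
\end{co}

The hypothesis is known for the unitary Virasoro VOAs with $c<1$ and for the affine VOAs of all simple Lie algebras at positive integer level (see \cite{DL14}). So the applications in \cite[chapter 8]{Gui19b} follow without estimates on primary fields. The same holds for the remaining Lie types, which were treated in \cite{Gui19c,Ten24}.

\begin{rem}
By \eqref{twist}, the constant $d_i$ in \eqref{intro} is the quantum dimension of $W_i$. As an illustration, take the Ising model with $\Delta=1/16$, $W_j=V$ and $\rho_i\xi=w$. The squared norm in \eqref{intro} is the familiar vacuum block
\begin{align*}
r^{-1/4}(1-r^2)^{-1/8}\Big(\frac{1+\sqrt{1-r^2}}2\Big)^{1/2}.
\end{align*}
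The limit in \eqref{intro} is thus $1/\sqrt2$, in agreement with $d_i=\sqrt2$.
\end{rem}

\end{document}
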